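# Growth constants of meanders with branched rivers and roads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of ways in which two fixed connected plane graphs can cross $n$ times. If neither graph has a cut edge, we prove that its exponential growth rate is the classical meander constant. For rivers without cut edges, this establishes the independence of the growth constant from the shape of the river, predicted by Di Francesco, Golinelli and Guitter. In general, the rate depends only on how many of the two graphs have a cut edge. The remaining cases of the prediction for connected rivers are therefore all equivalent to one conjecture on semi-meanders, which we leave open.

## 1. Introduction

A closed meander is a simple closed curve, the *road*, crossing a line, the *river*, and considered up to deformation. Replacing the line by a half-line gives semi-meanders, which encode the foldings of a strip of stamps; see [13, 14]. Let $M_n$ count closed meanders with $2n$ crossings, and let $\bar M_n$ count semi-meanders with $n$ crossings. The limits

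$$R:=\lim_{n\to\infty}M_n^{1/2n},\qquad \bar R:=\lim_{n\to\infty}\bar M_n^{1/n}$$

exist, but neither is known. Albert and Paterson [1] proved $11.380\le R^2\le 12.901$, and the upper bound was recently lowered to $12.806$ in [4]. Series analysis suggests $R=\bar R\approx3.5018$; see [11].

Much more has been predicted than proved. Di Francesco, Golinelli and Guitter [6] proposed a description of meanders by a conformal field theory coupled to gravity. In Section 5 of that paper the river is allowed to be a graph. The resulting generating functions are predicted to have exponents that depend on the graph, but always the same critical point $1/R$. Di Francesco, Guitter and Jacobsen [7] tested several of these predictions numerically, and Borga, Gwynne and Sun [3] formulated a conjectural scaling limit.

Some rivers, such as the figure eight, reduce to a line by resolving their vertices, as observed in [6, 7]. This requires all degrees to be even. To our knowledge, the growth constant has not previously been identified with $R$ for any river with a vertex of odd degree. The simplest such river without a cut edge consists of three half-lines with a common source. We treat all rivers without cut edges, and we allow the road to be a graph as well.

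We work on the oriented sphere. A *plane graph*, or *map*, is a finite connected graph with at least one edge, embedded in the sphere. Loops and multiple edges are allowed. A *cut edge* is an edge whose removal disconnects the graph.

A *configuration* of two plane graphs $G,H$ consists of their images under two orientation-preserving homeomorphisms, meeting only in finitely many transversal crossings of edges. We colour $G$ red and $H$ blue. Configurations are identified under orientation-preserving homeomorphisms that respect the names of vertices and half-edges. Let $m_n(G,H)$ count those with $n\ge1$ crossings. If $O$ is a loop and $I$ is a segment, then

$$m_{2n}(O,O)=4nM_n,\qquad m_n(I,O)=2n\bar M_n,$$

where the prefactors record a base point and a direction on the road.

For $a,b\ge1$, an *$(a,b)$-system* consists of $a$ red and $b$ blue simple arcs from a point $p$ to a point $q$, with one corner at $p$ marked. Arcs of the same colour meet only at $p$ and $q$. Arcs of different colours may also cross transversally. Let $t_n(a,b)$ count the systems with $n$ crossings, up to orientation-preserving homeomorphism.

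### 1.1. Main results

**Theorem 1.1 (Two poles).** *If $a,b\ge1$ and $a+b\ge4$, then*

$$\limsup_{n\to\infty}t_n(a,b)^{1/n}=R.$$

**Theorem 1.2 (Arbitrary graphs).** *Put $R_0=R$ and $R_1=\bar R$. There is a constant $R_2\ge R_1$ with the following property. If exactly $j$ of the two plane graphs $G,H$ have a cut edge, then*

$$\lim_{n\to\infty}m_n(G,H)^{1/n}=R_j .$$

*For $j=0$ the limit is taken along even $n$, and the upper bound holds along all $n$.*

**Remark 1.3 (Closed roads).** Take $H=O$. The growth constant is $R$ when the river is a star of $k\ge2$ half-lines meeting at infinity, or the edge graph of any convex polyhedron. It is $\bar R$ for every finite tree, in particular for the trees considered in [6].

**Remark 1.4 (What remains open).** We do not prove that $\bar R=R$. By Theorem 1.2, this equality is equivalent to the prediction of [6] for the growth constant of any one connected river with a cut edge, and it implies that prediction for all of them. Semi-meanders correspond to $(a,b)=(1,2)$, just outside the range of Theorem 1.1.

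To prove Theorem 1.1, we replace the absence of closed curves by a local rule, under which faces own edges. This is a two-colour form of Temperley's encoding of spanning trees [12], and it produces $2$-orientations in the sense of [5, 8]. We then cut a system into $a+b$ sectors and compare traces, following the methods of corner transfer matrices [2] and reflection positivity [9]. We claim no novelty for the encoding or for the use of reflections.

The difficulty is that there can be exponentially many cuts, and choosing the leftmost one destroys the reflection symmetry. We choose the cuts at random, with a probability that splits into one factor for each side, both given by the same rule. This yields an exact trace formula. Theorem 1.2 then follows by using planar separators to divide a configuration into discs and annuli.

Section 2 records the standard facts that we need. Theorem 1.1 is proved in Section 3, and Theorem 1.2 in Section 4.

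## 2. Preliminaries

### 2.1. Planar maps and meander counts

A map is *rooted* if one half-edge is distinguished.

**Lemma 2.1 (Tutte [18]).** *There are at most $12^e$ rooted maps on the sphere with $e$ edges.*

**Lemma 2.2 (Lipton and Tarjan [15]).** *For every $\eta>0$ there is an $m$ with the following property. Every planar graph with $N$ vertices has a set of at most $\eta N$ vertices whose removal leaves components with at most $m$ vertices each.*

To join two disjoint curves by a *band* means to remove a short segment from each and to connect the four ends by two parallel arcs.

**Lemma 2.3.** *The limits $R$, $\bar R$ and $\tau:=\lim_n t_n(1,1)^{1/n}$ exist and are finite. Moreover $1\le R\le\bar R$, and for $n\ge1$,*

$$M_n\le R^{2n},\qquad t_n(1,2)=t_n(2,1)\le Cn^2\bar M_n .$$

*Proof.* Place two meanders in disjoint discs along the river, or two semi-meanders in disjoint concentric annuli about the source. Join the roads by a band along one bank, between the last crossing of the first and the first crossing of the second. Given the two sizes, this operation is injective. Thus $M_n$ and $\bar M_n$ are supermultiplicative. So is $t_n(1,1)/2$, by placing two systems end to end. Fekete's lemma and Lemma 2.1 give the limits and the bound on $M_n$. Also $M_n\le\bar M_{2n}$.

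In a $(1,2)$-system the blue arcs form a closed curve, which can be pushed off $p$ and $q$ without creating crossings. The result is a semi-meander, and the operation can be undone in at most $Cn^2$ ways. ∎

We set $R_2:=\max\{\bar R,\tau\}$.

### 2.2. Traces and lattices

For a finite square matrix $B$, let $\|B\|_k$ be the $\ell^k$ norm of its singular values.

**Lemma 2.4 (Hölder's inequality; Chapter 2 in [16]).** *For square matrices of the same size,*

$$|\operatorname{tr}(B_1\cdots B_k)|\le\prod_{i=1}^k\|B_i\|_k .$$

For a finite poset $P$, let $J(P)$ be the lattice of its down-closed subsets, and let $P^{\rm op}$ be $P$ with the order reversed.

**Lemma 2.5 (Birkhoff; Theorem 3.4.1 in [17]).** *Every finite distributive lattice is isomorphic to $J(P)$ for a finite poset $P$, which is unique up to isomorphism.*

## 3. Proof of Theorem 1.1

### 3.1. Reduction to two propositions

Let $k\ge4$. Consider a map with two distinguished vertices $p,q$ of degree $k$ and a marked corner at $p$. Suppose that all other vertices, called *crossings*, have degree four. Suppose also that the edges are coloured red and blue, with the colours alternating around every crossing. A *$k$-diagram* is such a map together with the following structure.

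- **(D1)** The $k$ corners at $q$ lie in distinct faces, called *outer*. All other faces are *inner*.
- **(D2)** Every edge not incident with $q$ is assigned to one of its two sides, and the face on that side *owns* it. Every inner face owns exactly one red and one blue edge. Outer faces own nothing.

Diagrams are taken up to orientation-preserving homeomorphism. The *type* $w\in\{\mathsf r,\mathsf b\}^k$ lists the colours at $p$ counterclockwise from the marked corner. A diagram $D$ with $n$ crossings has $|D|=2n+k$ edges. For $z>0$, put

$$Z_w(z):=\sum_{D\text{ of type }w}z^{|D|}\in[0,\infty].$$

**Proposition 3.1.**

(a) *Every $(a,b)$-system with $a+b=k\ge4$ can be made into a $k$-diagram by a choice of owners.*

(b) *If $z^2R<1$, then $Z_{\mathsf{rbrb}}(z)<\infty$.*

**Proposition 3.2.** *For every $k\ge4$, every $w\in\{\mathsf r,\mathsf b\}^k$ and every $z>0$,*

$$Z_w(z)\le Z_{\mathsf{rbrb}}(z)^{k/4}.$$

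*Proof of Theorem 1.1 assuming Propositions 3.1 and 3.2.* For $k=a+b$ and $z^2R<1$, we have

$$\sum_n t_n(a,b)z^{2n+k}\le 2^kZ_{\mathsf{rbrb}}(z)^{k/4}<\infty .$$

This gives the upper bound. For the lower bound, start with a system having one crossing. Replace a small disc around that crossing by a closed meander from which a small disc around the first crossing has been removed. This shows that $t_{2n-1}(a,b)\ge M_n$. ∎

### 3.2. Proof of Proposition 3.1

*Proof of (a).* Cutting along the red arcs divides the sphere into $a$ discs. The blue edges are non-crossing chords of these discs. In each disc, the faces therefore form a tree, two faces being adjacent when a chord separates them.

The corners at $q$ in a given disc are separated by chords, which proves (D1). Their faces form a path in the tree, whose edges are exactly the chords at $q$. After these edges are deleted, each component of the tree contains exactly one outer face. Let each inner face own the first chord on its way to that outer face. This assigns the blue edges as required by (D2). Exchanging the colours assigns the red edges. ∎

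*Proof of (b).* Let $D$ have type $\mathsf{rbrb}$ and $n$ crossings. The colours alternate at every vertex other than $q$.

We claim that every monochromatic cycle passes through $q$. Suppose that some red cycle avoids $q$. Choose one for which the open disc $\Delta$ on the side away from $q$ is minimal. A red edge in $\Delta$, followed through successive vertices, would give a red cycle inside $\Delta$. Hence $\Delta$ contains no red edge and no vertex.

The blue edges in $\Delta$ are thus disjoint chords. If there are $s$ of them, then $\Delta$ contains $s+1$ faces. All these faces are inner, so each owns a different one of the $s$ chords. This is impossible, and the same argument applies to blue cycles.

Both colours occur at $p$, and $q$ has degree four. It follows that $D$ consists of one red cycle and one blue cycle, which either cross or touch at $q$. Push the blue cycle off $q$, and regard $q$ as the point at infinity of the river. We obtain a closed meander with $n+1$ or $n+2$ crossings. The coloured map, with its marked corner, can be recovered from this meander in at most $C(n+2)^2$ ways.

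The map determines the owners. Indeed, the faces and the edges of either colour form a forest, as in (a), and an orientation of a forest is determined by its out-degrees. By Lemma 2.3,

$$Z_{\mathsf{rbrb}}(z)\le C\sum_{n\ge0}(n+2)^2R^{n+2}z^{2n+4}<\infty. \qquad ∎$$

### 3.3. Proof of Proposition 3.2

#### 3.3.1. Main idea

We cut a diagram along $k$ paths from $p$ to $q$, one starting in each corner at $p$. The admissible paths from a given corner form a distributive lattice, and paths from different corners never interfere. Summing over all cuts would count each diagram many times. The next lemma supplies weights that remove this multiplicity and treat the two sides of a cut alike.

#### 3.3.2. Cutting a lattice symmetrically

**Lemma 3.3.** *There is a positive function $u$ on isomorphism classes of finite distributive lattices such that every such lattice $L$ satisfies*

$$\sum_{\rho\in L}u\big((L_{\le\rho})^{\rm op}\big)\,u\big(L_{\ge\rho}\big)=1. \tag{3.1}$$

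*Proof.* For an element $x$ of a finite poset $P$, write ${\uparrow}x=\{y:y\ge x\}$ and ${\downarrow}x=\{y:y\le x\}$. Define

$$v(\varnothing)=1,\qquad v(P)=\frac1{2|P|}\sum_{x\in P}v(P\setminus{\uparrow}x). \tag{3.2}$$

By Lemma 2.5 we may set $u(J(P)):=v(P)$. For $I\in J(P)$, we have $J(P)_{\ge I}\cong J(P\setminus I)$ and $(J(P)_{\le I})^{\rm op}\cong J(I^{\rm op})$. It therefore suffices to show that

$$F(P):=\sum_{I\in J(P)}v(I^{\rm op})\,v(P\setminus I)$$

equals one. This is clear when $P$ is empty.

For nonempty $P$, multiply the term indexed by $I$ by $|P|=|I|+|P\setminus I|$. Apply (3.2) to $|I|\,v(I^{\rm op})$ and to $|P\setminus I|\,v(P\setminus I)$. The sets $I\in J(P)$ containing $x$ correspond, by removing ${\downarrow}x$, to the elements of $J(P\setminus{\downarrow}x)$. Those not containing $x$ are the elements of $J(P\setminus{\uparrow}x)$. Hence

$$|P|\,F(P)=\frac12\sum_{x\in P}\Big(F(P\setminus{\downarrow}x)+F(P\setminus{\uparrow}x)\Big).$$

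Induction on $|P|$ gives $F(P)=1$. ∎

#### 3.3.3. Rays

Fix a $k$-diagram $D$. Put a point in each face and join it to every corner of that face. These new edges form the *radial map*, whose vertices are the vertices and faces of $D$. Its faces, called *tiles*, are quadrilaterals. Each contains one edge of $D$ as a diagonal and receives the colour of that edge.

We give each tile an *angle* $1$ at both ends of its diagonal. At each of the other two corners, the angle is $2$ if the diagonal is assigned to that side, and $0$ otherwise. A tile not incident with $q$ has angle sum $4$. The total angle is $4$ at every crossing and every inner face, and it is $k\ge4$ at $p$.

**Lemma 3.4.** *Let $\gamma$ be a simple cycle of the radial map avoiding $q$, and let $\Delta$ be its side not containing $q$. If $\theta(x)$ is the total angle at $x$ inside $\Delta$, then*

$$\sum_{x\in\gamma}\big(2-\theta(x)\big)\ge4. \tag{3.3}$$

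*Proof.* Let $\Delta$ have $T$ tiles, $V$ interior vertices and $\ell$ boundary vertices. Euler's formula gives $T=V+\ell/2-1$. No tile of $\Delta$ is incident with $q$. No interior vertex is an outer face, since outer faces are adjacent to $q$. Summing the angles gives $4T\ge4V+\sum_{x\in\gamma}\theta(x)$, which is (3.3). ∎

A walk in the radial map is *straight* if each intermediate vertex is a crossing or an inner face, and has angle $2$ on both sides of the walk.

At an inner face, the two owned tiles divide the radial edges into two nonempty classes. A straight walk passes from one class to the other. At a crossing, we regard each radial edge as a class by itself, and a straight walk continues along the opposite edge. In both cases, two edges separated by angle zero belong to the same class.

A straight walk from $p$ never repeats a vertex. Otherwise its first repetition would give a simple cycle with angle $2$ at all vertices but one, contrary to (3.3). Such a walk can therefore be continued until it reaches an outer face. Adding the radial edge from that face to $q$ gives a simple path from $p$ to $q$, which we call a *ray*.

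Number the corners at $p$ counterclockwise from the marked one. Let $L_i$ be the set of rays starting in corner $i$.

**Lemma 3.5.**

(a) *Rays starting in different corners meet only at $p$ and $q$.*

(b) *The union of the rays in $L_i$, directed from $p$ to $q$, is acyclic. Its directed paths from $p$ to $q$ are exactly the rays in $L_i$.*

*Proof.* (a) Suppose that the rays meet elsewhere. Let $x\ne q$ be the first vertex after $p$ on one ray that belongs to the other. Their initial segments up to $x$ form a simple cycle. Its angle is at least $1$ at $p$, and equals $2$ except at $p$ and $x$. The sum in (3.3) is then at most $3$, a contradiction.

(b) We claim that two rays $\rho,\rho'\in L_i$ enter each common crossing or inner face through the same class. They then also leave through the same class. The claim holds at the first vertex after $p$, since they share their first edge.

Suppose that it holds at $x$, and let $y$ be the next vertex of $\rho$ lying on $\rho'$. We may assume $y\ne q$. Let $\sigma$ and $\sigma'$ be the segments of $\rho$ and $\rho'$ between $x$ and $y$. If they are the same edge, both rays leave $x$ and enter $y$ along it.

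Otherwise they form a simple cycle, and (3.3) forces its angles at $x$ and $y$ to vanish. The zero angle at $x$ places the edge of $\sigma'$ at $x$ in the exit class, so $\rho'$ traverses $\sigma'$ from $x$ to $y$. The zero angle at $y$ then proves the claim there.

Consequently, every directed walk from $p$ in the union is straight until it reaches an outer face, from which it can only go to $q$. Straight walks from $p$ do not repeat vertices, and every vertex of the union can be reached from $p$. Both assertions follow. ∎

Fix a ray $\rho_0$ starting in a corner other than $i$. For $\rho\in L_i$, the union $\rho\cup\rho_0$ is a simple cycle. Let $S(\rho)$ be the set of tiles in the disc it bounds on the left of $\rho$, and define

$$\rho\le\rho'\quad\Longleftrightarrow\quad S(\rho)\supseteq S(\rho').$$

This order does not depend on $\rho_0$. Indeed, $\mathbf 1_{S(\rho)}-\mathbf 1_{S(\rho')}$ vanishes on the tile to the left of the common first edge, and its jumps across edges are determined by $\rho$ and $\rho'$.

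The following is a standard property of planar acyclic graphs (compare [10]). We include the short proof.

**Lemma 3.6.** *The poset $L_i$ is a distributive lattice.*

*Proof.* Let $S$ be the union or the intersection of $S(\rho)$ and $S(\rho')$. Orient its boundary so that $S$ lies on the left. This boundary consists of the reverse of $\rho_0$ and some edges of $\rho\cup\rho'$, each directed forwards. At every vertex its in-degree equals its out-degree.

The forward edges thus form a unit flow from $p$ to $q$. By Lemma 3.5(b), they form a single ray $\rho''$, and $S=S(\rho'')$. Hence the sets $S(\rho)$ are closed under union and intersection. ∎

#### 3.3.4. Quadrants and the trace formula

Choose $\rho_i\in L_i$ for every $i$, with indices taken modulo $k$. By Lemma 3.5(a), these rays cut the sphere into $k$ closed discs $Q_1,\dots,Q_k$, called *quadrants*. The *first side* of $Q_i$ is $\rho_i$, and its *second side* is $\rho_{i+1}$. The rays use all $k$ radial edges at $q$, so they contain all the outer faces.

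Each quadrant has one tile corner at $p$ and one at $q$. Its *colour* is that of its tile at $p$. We regard a quadrant as an abstract oriented tiled disc, retaining $p$, $q$, the colours and the angles. Let $\mathcal Q$ be the set of all quadrants arising from diagrams with any $k\ge4$.

A side of a quadrant has the form

$$p,\ f_1,\ c_1,\ \dots,\ f_s,\ c_s,\ f,\ q\qquad(s\ge0),$$

where the $f_h$ are inner faces, the $c_h$ are crossings and $f$ is outer. Its *word* records two colours for each $h$:

- that of the unique tile of the quadrant with angle $2$ at $f_h$;
- that of the tile of the quadrant along the edge $f_hc_h$.

Write $\bar x$ for the word $x$ with the colours exchanged. By (D2) and the alternation of colours at crossings, the two quadrants along a ray read words $x$ and $\bar x$.

Conversely, take $Q_1,\dots,Q_k\in\mathcal Q$, and suppose that the second word of each is complementary to the first word of the next, cyclically. Glue them along their sides, and draw in each tile the diagonal joining its corners of angle $1$. This gives a map on the sphere in which $p$ and $q$ have degree $k$.

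Along each seam, the condition on words says that every $f_h$ owns one edge of each colour and that the colours alternate at every $c_h$. The $k$ faces at $q$ are distinct and own nothing. The result is therefore a $k$-diagram, and the seams are rays. We have obtained a bijection between these cyclically compatible sequences and $k$-diagrams with chosen rays.

We next check that the two halves of $L_i$ can be read from the quadrants. Taking $\rho_0=\rho_{i+1}$ shows that the rays $\rho\ge\rho_i$ are the members of $L_i$ contained in $Q_i$. These are exactly the simple paths from $p$ to $q$ in $Q_i$ with two properties:

- they meet the second side only at $p$ and $q$;
- at every intermediate vertex except the last, the angle facing the second side is $2$.

This description, and the order on these paths, involve only $Q_i$. Denote the resulting lattice by $L^+(Q_i)$. Define $L^-(Q_i)$ in the same way with the sides exchanged, so that the second side is its least element. Then

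$$(L_i)_{\ge\rho_i}\cong L^+(Q_i),\qquad \big((L_i)_{\le\rho_i}\big)^{\rm op}\cong L^-(Q_{i-1}). \tag{3.4}$$

*Proof of Proposition 3.2.* Let $|Q|$ be the number of tiles of $Q$, and set

$$W(Q):=z^{|Q|}\,u(L^+(Q))\,u(L^-(Q)).$$

For a fixed diagram $D$, apply (3.1) to each $L_i$ and use (3.4). This gives

$$\sum_{\rho_1\in L_1,\dots,\rho_k\in L_k}\ \prod_{i=1}^kW(Q_i)=z^{|D|}. \tag{3.5}$$

For a colour $c$ and words $x,y$, let $A_c(x,y)$ be the sum of $W(Q)$ over quadrants of colour $c$ with first word $x$ and second word $\bar y$. The gluing bijection and (3.5) yield

$$Z_w(z)=\operatorname{tr}(A_{w_1}\cdots A_{w_k}), \tag{3.6}$$

an identity between sums of nonnegative terms.

Reflecting a diagram and exchanging its colours gives another diagram. The same operation is therefore an involution of $\mathcal Q$. It preserves $|Q|$ and exchanges $L^+$ with $L^-$, so it preserves $W$. It turns a red quadrant with words $(x,\bar y)$ into a blue quadrant with words $(y,\bar x)$. Thus

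$$A_{\mathsf b}=A_{\mathsf r}^{\mathsf T}.$$

Restricting to quadrants with at most $N$ tiles replaces $A_{\mathsf r}$ and $A_{\mathsf b}$ by finite matrices $B$ and $B^{\mathsf T}$. Since $k\ge4$, Lemma 2.4 bounds the truncated trace in (3.6) by

$$\|B\|_k^k\le\|B\|_4^k=\big(\operatorname{tr}(BB^{\mathsf T}BB^{\mathsf T})\big)^{k/4}\le Z_{\mathsf{rbrb}}(z)^{k/4}.$$

Letting $N\to\infty$ completes the proof. ∎

## 4. Proof of Theorem 1.2

### 4.1. Lower bound

Remove from the sphere a small disc around an interior point of an edge of $G$. What remains is a disc containing the rest of $G$, with two ends on its boundary. It can be shrunk and inserted into any curve in place of a short segment. The same holds for $H$. Inserting these discs into the river and the road of a closed meander gives

$$m_{2n}(G,H)\ge M_n .$$

Suppose that $G$ has a cut edge. Both sides of that edge lie in the same face, so some annulus meets $G$ only in a segment of the edge joining its two boundary circles. The complementary discs have one end each, and can be attached to the two ends of any arc. Attaching them to the river of a semi-meander, and inserting $H$ into the road, gives

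$$m_n(G,H)\ge\bar M_n .$$

The case of a cut edge in $H$ is symmetric.

If both graphs have cut edges, we may also separate the ends of a $(1,1)$-system and attach such discs to all four of them. This gives $m_n(G,H)\ge t_n(1,1)/2$. The lower bound follows for each $j$.

### 4.2. Upper bound

Fix $G$ and $H$. A configuration with $n\ge1$ crossings defines a connected coloured map $\Gamma$, whose vertices are the crossings and the vertices of $G$ and $H$. The configuration is determined by $\Gamma$ together with one named half-edge of each graph.

*Mark* the vertices of $G$ and $H$ and all crossings adjacent to them. The number of marked vertices and the degrees in $\Gamma$ are bounded in terms of $G$ and $H$. Every marked vertex is joined to a crossing by a path of marked vertices.

Let $X$ be a nonempty set of unmarked vertices inducing a connected subgraph $\Gamma[X]$. A *hole* of $X$ is a face of $\Gamma[X]$ containing a vertex of $\Gamma$. A hole is *essential* if it contains a marked vertex, in which case it contains a crossing. We call $X$ *good* if it has at most two holes and all its holes are essential.

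The half-edges at $X$ of edges leaving $X$ are its *stubs*. A *piece* consists of $\Gamma[X]$, for a good set $X$, together with its stubs, its colours and a choice of root stub. Let $N(x,\ell)$ be the number of isomorphism classes of pieces with $x$ crossings and $\ell$ stubs, over all configurations of $G$ and $H$.

**Proposition 4.1.** *Fix $\varepsilon>0$. For all large $n$, the unmarked vertices of every configuration with $n$ crossings can be partitioned into good sets so that all but at most $\varepsilon n$ edges have both ends in the same set.*

**Proposition 4.2.** *For every $\lambda>R_j$ there is a $K\ge1$ such that*

$$\sum_{x\ge1}N(x,\ell)\lambda^{-x}\le K^\ell\qquad\text{for all }\ell\ge1 .$$

*Proof of the upper bound assuming Propositions 4.1 and 4.2.* Choose a partition as in Proposition 4.1, and root each piece. In each piece, contract a spanning tree chosen by a rule depending only on that piece, and delete its other internal edges. The result is a map $\Gamma_0$ with at most $\varepsilon n$ edges.

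Record the colours of $\Gamma_0$, the root stubs and the two named half-edges. By Lemma 2.1, for large $n$ there are at most $C^{\varepsilon n}$ possibilities, with $C$ an absolute constant.

These data and the pieces determine the configuration. Indeed, the contraction gives a cyclic order on the stubs of each piece. Its root stub then identifies them with the half-edges at the corresponding vertex of $\Gamma_0$.

The pieces have at most $n$ crossings and $2\varepsilon n$ stubs in total, and $\Gamma_0$ determines the number $\ell_i$ of stubs of each. For $\lambda>R_j$, the number of choices of pieces is therefore at most

$$\lambda^n\prod_i\sum_{x\ge1}N(x,\ell_i)\lambda^{-x}\le\lambda^nK^{2\varepsilon n}.$$

Hence $\limsup_n m_n(G,H)^{1/n}\le\lambda(CK^2)^\varepsilon$. Let $\varepsilon\downarrow0$, and then $\lambda\downarrow R_j$. ∎

### 4.3. Proof of Proposition 4.1

We use the following observation. Let $X,Y$ be disjoint connected sets, and let $F$ be the face of $\Gamma[X]$ containing $Y$. The complement of $F$ is connected and avoids $\Gamma[Y]$. Thus

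$$\text{the complement of }F\text{ lies in the face of }\Gamma[Y]\text{ containing }X. \tag{4.1}$$

Apply Lemma 2.2 to $\Gamma$, and remove the marked vertices as well. Take as parts the remaining components and, as singletons, the removed unmarked vertices. For small $\eta$ and large $n$, at most $\varepsilon n/2$ edges fail to lie within a part. Each part has at most $m$ vertices.

Any three marked vertices lie in three different holes of at most one part. Indeed, if $X$ separates them, then at least two lie outside the face containing another part $Y$. By (4.1), these two lie in the same hole of $Y$.

Only boundedly many parts therefore have three or more essential holes. Break those parts into singletons, each of which has one hole when $n\ge2$. This adds $O(m)$ edges between parts, which is at most $\varepsilon n/2$ for large $n$.

For each part $X$, let $X^+$ consist of $X$ and all vertices in its inessential holes. This is a connected union of parts. Its holes are exactly the essential holes of $X$, so it is good.

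If $Y$ lies in an inessential hole of $X$, then (4.1) shows that the hole of $Y$ containing $X$ is essential and that $Y^+\subseteq X^+$. If each of $X,Y$ lies in an essential hole of the other, then (4.1) shows that $X^+$ and $Y^+$ are disjoint. The maximal sets $X^+$ thus form the required partition. ∎

### 4.4. Proof of Proposition 4.2

We first state the geometric fact needed for the count.

**Lemma 4.3.** *A piece with $x$ crossings and $\ell$ stubs can be completed, with at most $x+2\ell$ crossings in total, to a closed meander or to an $(a,b)$-system with $a,b\in\{1,2,3\}$. The value $a=1$ occurs only if $G$ has a cut edge, and $b=1$ only if $H$ has one.*

*Proof of Proposition 4.2 assuming Lemma 4.3.* Choose $\mu>R_j$ and $\delta>0$ with $\mu(1+\delta)^4<\lambda$. By Theorem 1.1 and Lemma 2.3, the number of possible completions with at most $x+2\ell$ crossings is at most $C\mu^{x+2\ell}$.

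A piece is recovered from its completion by specifying its stubs and its root: cut at the stubs and keep the component of the root. The stubs are among at most $4x+8\ell$ half-edges. Therefore

$$N(x,\ell)\le C\mu^{x+2\ell}\,\ell\binom{4x+8\ell}{\ell}\le C\ell\,\delta^{-\ell}\big(\mu(1+\delta)^4\big)^{x+2\ell}.$$

Multiplying by $\lambda^{-x}$ and summing over $x$ proves the proposition. ∎

*Proof of Lemma 4.3.* Each hole is an open disc. In each one, draw a circle that follows the boundary closely and meets every stub in that hole once. End the stubs there, and call the disc inside the circle a *cap*.

Following each colour through the crossings divides the piece into red and blue arcs with ends on these circles. No closed curve occurs, since $G$ and $H$ are connected and have vertices outside the piece.

Suppose first that there are two holes. Each contains a crossing, so each meets both graphs. Let $a'$ be the number of red arcs joining the two circles. Deleting one point from each of these arcs disconnects $G$. Hence $a'\ge1$, and $a'=1$ only if $G$ has a cut edge. Put $a=1$ if $a'=1$, and otherwise choose $a\in\{2,3\}$ with the parity of $a'$.

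Select $a$ of these arcs, consecutive around the annulus. Their ends divide each circle into intervals, each containing an even number of other red ends. To see this, note that an arc returning to the same circle has both ends in one interval, while the $a'-a$ unselected arcs crossing the annulus all end in one interval. Define $b$ and select $b$ blue arcs in the same way.

Draw two concentric collars in each cap. Continue all selected arcs radially to the centre of the cap, and continue the other blue arcs radially across the outer collar. In the outer collar, join the unselected red ends in consecutive pairs within each interval. The red figure now consists of $a$ arcs between the two centres and some closed curves.

If a red closed curve remains, then two consecutive red ends on some circle belong to different components of the red figure. Otherwise both circles would meet only the component containing the selected arcs. Join these two components by a thin band in the outer collar, running between the two ends. This reduces the number of closed curves by one. Repeat until none remains.

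Each gap between consecutive red ends is used at most once, by a pairing or by a band. Thus each blue radial segment is crossed at most twice. Now carry out the same construction for blue in the inner collar, where each selected red segment is crossed at most twice. The result is an $(a,b)$-system with at most $2\ell$ new crossings.

If there is only one hole, make the same construction without selecting any arcs, and stop when one closed curve of each colour remains. These two curves form a closed meander. ∎

## References

[1] M. H. Albert and M. S. Paterson. Bounds for the growth rate of meander numbers. *J. Combin. Theory Ser. A* 112 (2005), 250–262.

[2] R. J. Baxter. Corner transfer matrices of the eight-vertex model. I. *J. Stat. Phys.* 15 (1976), 485–503.

[3] J. Borga, E. Gwynne and X. Sun. Permutons, meanders, and SLE-decorated Liouville quantum gravity. arXiv:2207.02319.

[4] S. Caroppo, G. Da Lozzo, G. Di Battista and J. Vihrovs. Faster planar graph algorithms for connectivity problems via meanders. arXiv:2610.11944.

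[5] H. de Fraysseix and P. Ossona de Mendez. On topological aspects of orientations. *Discrete Math.* 229 (2001), 57–72.

[6] P. Di Francesco, O. Golinelli and E. Guitter. Meanders: exact asymptotics. *Nuclear Phys. B* 570 (2000), 699–712.

[7] P. Di Francesco, E. Guitter and J. L. Jacobsen. Exact meander asymptotics: a numerical check. *Nuclear Phys. B* 580 (2000), 757–795.

[8] S. Felsner, É. Fusy, M. Noy and D. Orden. Bijections for Baxter families and related objects. *J. Combin. Theory Ser. A* 118 (2011), 993–1020.

[9] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon. Phase transitions and reflection positivity. I. *Comm. Math. Phys.* 62 (1978), 1–34.

[10] H. de Fraysseix, P. Ossona de Mendez and P. Rosenstiehl. Bipolar orientations revisited. *Discrete Appl. Math.* 56 (1995), 157–179.

[11] I. Jensen and A. J. Guttmann. Critical exponents of plane meanders. *J. Phys. A* 33 (2000), L187–L192.

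[12] R. Kenyon, J. Propp and D. Wilson. Trees and matchings. *Electron. J. Combin.* 7 (2000), R25.

[13] S. K. Lando and A. K. Zvonkin. Plane and projective meanders. *Theoret. Comput. Sci.* 117 (1993), 227–241.

[14] S. Legendre. Foldings and meanders. *Australas. J. Combin.* 58 (2014), 275–291.

[15] R. J. Lipton and R. E. Tarjan. Applications of a planar separator theorem. *SIAM J. Comput.* 9 (1980), 615–627.

[16] B. Simon. *Trace Ideals and Their Applications*, 2nd ed. American Mathematical Society, 2005.

[17] R. P. Stanley. *Enumerative Combinatorics*, Vol. 1, 2nd ed. Cambridge University Press, 2012.

[18] W. T. Tutte. A census of planar maps. *Canad. J. Math.* 15 (1963), 249–271.
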